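\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
 \newtheorem{claim}{Claim}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\IT}{\operatorname{IT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
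\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}

\numberwithin{equation}{section}
\begin{document}
\title{Integral functors and asymptotic stability in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a projective scheme and $(Y,\widehat H)$ a smooth polarized variety over an algebraically closed field $k$. A vector bundle $\cE$ on $X\times Y$ defines the integral functor
\begin{equation}
\cF:{\bf D}(X)\to{\bf D}(Y),\qquad
\cF(E)={\bf R}p_{Y*}(\cE\otimes p_X^*E).
\end{equation}
If $E$ is a coherent sheaf and $H$ is ample on $X$, then $\cF(E(mH))$ is a vector bundle for $m\gg0$. We ask when this bundle is stable.

Yoshioka \cite[sect.~4.3]{Y1} treated the case where $X$ is an abelian or a K3 surface and $Y$ is a two-dimensional fine moduli space of sheaves on $X$. He proved that twisted stability is preserved for $m\gg0$, provided that $\rk E\le2$ or $\NS(X)=\mathbb Z$. He removed this proviso in \cite{Y2}, and the result was later explained in terms of Bridgeland stability \cite{MYY}. See \cite{Y3} for recent work on K3 surfaces. There are also results for Picard bundles, where $X$ is a curve (\cite{EL}, \cite{HP}, \cite{BBN}). The arguments for surfaces rest on the inverse functor and on the Mukai lattice.

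In this note we prove the asymptotic preservation of stability without either of these tools. We assume only that $\cE$ embeds $X$ in a moduli space of $\mu$-stable bundles on $Y$, and that $H$ is the determinant polarization, as it is in \cite{Y1}. Our main result (Theorem~\ref{thm:main}) says that \emph{for a pure sheaf $E$ and $m\gg0$, every saturated subsheaf of maximal slope of $\cF(E(mH))$ is the transform of a subsheaf of $E(mH)$.} Hence $\cF(E(mH))$ is $\mu$-stable if and only if $E$ satisfies a stability condition of Gieseker type. The bound on $m$ is uniform in bounded families. The dimensions of $X$, $Y$ and $E$, the rank, the Picard number and the characteristic are arbitrary, and $\cF$ need not be an equivalence.

In section~\ref{sect:counter}, we show that the assumption on $\cE$ is necessary for this statement and that the assumption on $H$ cannot be dropped.

The theorem is proved in section~\ref{sect:asymptotic}. We restrict $\cE$ to a fixed curve in $Y$ and pass to Kronecker modules, following \'Alvarez-C\'onsul and King \cite{AK}. In \ref{subsect:basic} we adapt the induction in Green's hyperplane restriction theorem \cite{G}. That this induction does not require a linear family of divisors was observed by Caviglia \cite{C}. In \ref{subsect:theta} we use the theta functions of \cite{Fa} and \cite{SV}, together with a dimension count of the kind found in \cite{BDF}. The main new point is that restriction to a general theta divisor controls the degrees of subobjects and of quotients, with the sharp constant.

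In section~\ref{sect:twisted} we identify the stability condition on $E$. On a smooth variety it holds for every $\mu$-stable torsion free sheaf. It coincides with the twisted stability of \cite{Y1} on every smooth surface, and also for equivalences between hyperk\"ahler manifolds of any dimension (Corollary~\ref{cor:twisted}).

Two features of \cite{Y1} and \cite{Y2} are not recovered here. Our bound on $m$ is not explicit, and we do not treat the reflection functors of K3 surfaces, whose kernels are not locally free.

\section{Preliminaries}\label{sect:pre}

We assume that $X$ is connected and $\dim Y>0$. Sheaves are coherent, and points are closed unless we say otherwise. We use the standard facts on bounded families \cite[sect.~1.7]{HL}. In particular, Serre vanishing is uniform in a bounded family, and kernels and cokernels of maps between members of bounded families are bounded.

Degrees and slopes on $Y$ are taken with respect to $\widehat H$. We set $\cE_x:=\cE_{|\{x\}\times Y}$, $\cE_y:=\cE_{|X\times\{y\}}$, $r_0:=\rk\cE$ and $\mu_0:=\mu(\cE_x)$. A sheaf $E$ satisfies $\IT_0$ if $H^i(E\otimes\cE_y)=0$ for all $i>0$ and $y\in Y$. In this case $\cF(E)$ is a vector bundle, and its formation commutes with restriction to subvarieties of $Y$. Except in \ref{subsect:kernel}, we impose two conditions.
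\begin{itemize}
\item[(\#1)] $\cE_x$ is $\mu$-stable for every $x\in X$.
\item[(\#2)] The $\cE_x$ are pairwise non-isomorphic, and the Kodaira--Spencer maps $T_xX\to\Ext^1(\cE_x,\cE_x)$ are injective.
\end{itemize}
The \emph{determinant class} is the numerical $\mathbb Q$-divisor class $\lambda$ on $X$ such that
\begin{equation}
(\lambda,\Gamma)=\mu_0\rk\cF(\cO_\Gamma)-\deg\cF(\cO_\Gamma)
\end{equation}
for all integral curves $\Gamma\subset X$. It exists and is ample by Lemma~\ref{lem:lambda} below. We fix a Cartier divisor $H$ with $\lambda=sH$, $s\in\mathbb Q_{>0}$, and set
\begin{equation}
P_E(m):=\chi(E(mH)\otimes\cE_y),\qquad
D_E(m):=\mu_0P_E(m)-\deg\cF(E(mH)).
\end{equation}
Thus $\mu(\cF(E(mH)))=\mu_0-D_E(m)/P_E(m)$.

\begin{defn}
A pure sheaf $E$ is \emph{$\cE$-semi-stable} if every subsheaf $0\ne F\subsetneq E$ satisfies
\begin{equation}\label{eq:def}
\frac{D_F(m)}{P_F(m)}\ge\frac{D_E(m)}{P_E(m)}
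\end{equation}
for $m\gg0$. It is \emph{$\cE$-stable} if these inequalities are strict.
\end{defn}

\begin{rem}
Condition (\#2) holds if $\cF$ is fully faithful. In the setting of \cite[sect.~2]{Y1}, with $\cE$ locally free, (\#1,2) hold and $\lambda=H$. They also hold for any closed subscheme $X$ of an abelian variety, with the Poincar\'e bundle as kernel, and for any closed subscheme $X$ of a moduli space of stable bundles of coprime rank and degree on a curve $Y$.
\end{rem}

\begin{lem}\label{lem:curve}
There is a smooth curve $C\subset Y$, cut out by multiples of $\widehat H$, such that $\cE_{|X\times C}$ satisfies $(\#1,2)$.
\end{lem}

\begin{proof}
Let $\dim Y\ge2$, and let $Y'\in|d\widehat H|$ be smooth with $d\gg0$. A $\mu$-stable bundle restricts to a $\mu$-stable bundle on $Y'$ once $d$ exceeds a bound depending on its rank and discriminant \cite[Thm.~5.2]{La}. So (\#1) holds on $Y'$. By Serre duality and vanishing, $H^1(\cE_x^\vee\otimes\cE_{x'}(-Y'))=0$ for all $x,x'$. Hence restriction is surjective on $\Hom$ and injective on $\Ext^1$. Since $\Hom(\cE_x,\cE_{x'})=0$ for $x\ne x'$, (\#2) holds on $Y'$. We conclude by induction on $\dim Y$.
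\end{proof}

We fix $C$ and rescale degrees on $Y$ so that $\deg G=(c_1(G),C)$. Let $\cO_C(1)$ be very ample, take $i_1\gg i_0\gg0$, and set $R:=H^0(\cO_C(i_1-i_0))$. A \emph{module} $W$ is a pair of finite dimensional vector spaces $(W_0,W_1)$ with a linear map $R\otimes W_0\to W_1$. A sheaf $G$ on $C$ gives the module
$$K(G):=\bigl(H^0(G(i_0)),H^0(G(i_1))\bigr).$$
By \cite[Thm.~3.4 and sect.~5]{AK}, $K$ is fully faithful on $i_0$-regular sheaves, and it sends stable bundles of rank $r_0$ and slope $\mu_0$ to stable modules, in the sense recalled below. We take $i_0$ so large that every semi-stable bundle of slope $\ge\mu_0-1$ on $C$ is $i_0$-regular.

The sheaves $\cV_\iota:=p_{X*}(\cE_{|X\times C}(i_\iota))$, $\iota=0,1$, are vector bundles. Let $p$ and $q$ be their ranks. We set
\begin{equation}
N:=q^2+1,\quad a:=Nq,\quad b:=Np,\quad
L:=(\det\cV_1)^{b}\otimes(\det\cV_0)^{-a},
\end{equation}
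and for a module $W$,
\begin{equation}
\delta(W):=b\dim W_1-a\dim W_0\in N\mathbb Z,\quad
\rk W:=\frac{\dim W_1}{q},\quad
\nu(W):=\frac{\delta(W)}{\rk W}.
\end{equation}
A module with $\delta=0$ is semi-stable (resp.\ stable) if $\delta\ge0$ (resp.\ $\delta>0$) on its non-zero proper submodules. These semi-stable modules form an abelian category, whose simple objects are the stable ones.

For a sheaf $B$ on $X$ we set
$$V(B):=\bigl(H^0(B\otimes\cV_0),H^0(B\otimes\cV_1)\bigr).$$
If $B$ satisfies $\IT_0$, then $V(B)=K(\cF(B)_{|C})$. So Lemma~\ref{lem:curve} gives the following property.
\begin{itemize}
\item[$(*)$] The modules $V_x:=V(k_x)$ are stable and pairwise non-isomorphic. If $Z$ is a subscheme of length $2$ supported at $x$, then $V(\cO_Z)\to V_x$ does not split.
\end{itemize}
Put $\alpha_\iota:=\chi(\cO_C(i_\iota))$ and $c_0:=Nr_0(\alpha_1-\alpha_0)>0$. By Riemann--Roch on $C$, we have $b\chi(G(i_1))-a\chi(G(i_0))=c_0(\mu_0\rk G-\deg G)$. Hence
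\begin{equation}\label{eq:RR}
b\chi(B\otimes\cV_1)-a\chi(B\otimes\cV_0)=c_0\bigl(\mu_0\rk\cF(B)-\deg\cF(B)\bigr).
\end{equation}
If $G$ is a bundle on $C$ with $H^1(G(i_0))=0$, we also get
\begin{equation}\label{eq:nu-mu}
\nu(K(G))=qc_0\,\frac{\mu_0-\mu(G)}{\mu(G)+\alpha_1},
\end{equation}
which is a strictly decreasing function of $\mu(G)$.

\begin{lem}\label{lem:lambda}
$\lambda=c_1(L)/c_0$, and $L$ is ample.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:RR} for $B=\cO_\Gamma$. By \cite{Ki}, semi-stable modules of dimension $(p,q)$ have a projective moduli space, and a positive power of $L$ is the pull-back of an ample line bundle under the classifying morphism. This morphism is injective by $(*)$, and hence finite.
\end{proof}

\section{Counter examples}\label{sect:counter}

\subsection{The conditions on the kernel}\label{subsect:kernel}
Suppose that, for every sheaf $T$ of length $\le2$, each saturated subsheaf of maximal slope of $\cF(T)$ is the transform of a subsheaf of $T$. Taking $T=k_x$ we get (\#1). If $\cE_x\cong\cE_{x'}$ with $x\ne x'$, then the diagonal of $\cF(k_x\oplus k_{x'})$ is not such a transform. If a tangent vector $Z$ lies in the kernel of the Kodaira--Spencer map, then the image of a splitting $\cE_x\to\cF(\cO_Z)$ is not such a transform. So (\#1,2) are necessary for Theorem~\ref{thm:main}~(1).

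Without (\#2), stability can fail for line bundles too. Let $f:X\to X'$ be an \'etale double cover of complex elliptic curves, $H=f^*H'$, and $\cE$ the pull-back of the Poincar\'e bundle of $X'$. Since $f_*\cO_X$ decomposes, so does $\cF(\cO_X(mH))$ for all $m>0$.

\subsection{The condition on the polarization}
Let $X$ be a smooth surface containing an integral curve $\Gamma$ with $(\Gamma^2)<0$, for instance a K3 surface with a $(-2)$-curve. The class $H-\frac{(H,\Gamma)}{(\Gamma^2)}\Gamma$ is nef, big and orthogonal to $\Gamma$. Hence an ample divisor $H'$ on a nearby ray satisfies
\begin{equation}\label{eq:J}
\frac{(\lambda,\Gamma)}{(H',\Gamma)}>\frac{2(\lambda,H')}{(H'^2)}.
\end{equation}
Let $E$ be any torsion free sheaf. By \eqref{eq:RR}, the two sides of \eqref{eq:J} are the limits of $r_0m\,(\mu_0-\mu(\cF(B(mH'))))$ for $B=E_{|\Gamma}$ and for $B=E$. So the transform of $E\to E_{|\Gamma}$ is a destabilizing quotient, and $\cF(E(mH'))$ is not $\mu$-semi-stable for $m\gg0$. The reverse of \eqref{eq:J} is the numerical condition which appears for the $J$-equation in \cite{LS}.

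\section{Asymptotic results}\label{sect:asymptotic}

We write $B(m):=B\otimes L^m$. If $\dim B=n$, its multiplicity $e(B)$ is defined by $\chi(B(m))=e(B)m^n/n!+O(m^{n-1})$. The class $b[\cV_1]-a[\cV_0]$ has rank $0$ and determinant $L$. Hence Riemann--Roch \cite[Thm.~18.3]{Fu} gives
\begin{equation}\label{eq:asym}
\rk V(B(m))=e(B)\frac{m^n}{n!}+O(m^{n-1}),\qquad
\nu(V(B(m)))=\frac nm+O(m^{-2}),
\end{equation}
uniformly in bounded families.

\subsection{Basic lemmas}\label{subsect:basic}
In this subsection $L$ may be any ample line bundle.

\begin{defn}
A \emph{moving family} is an irreducible constructible subset $\Sigma\subset H^0(X,L)$ whose members have no common zero.
\end{defn}

The letters $h,h_1,h'_1,\dots$ denote the entries of a general tuple of members of $\Sigma$. They are chosen after the data to which they are applied. A general $h$ is non-zero at any given finite set of scheme points, so it is a non-zero-divisor on a given sheaf $B$. We set $B|_h:=B/hB(-1)$.

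If $B$ is pure of dimension $n\ge1$, then $B|_h$ is pure of dimension $n-1$. Indeed the associated points of $B|_h$ are the zeros of $h$ at which $B$ has depth $1$. By \cite[Prop.~1.1.10]{HL}, $B$ has depth $1$ at only finitely many scheme points whose closure has dimension $\le n-2$.

For a subspace $U\subset H^0(B(m))$, let $U|_h$ be its image in $H^0(B|_h(m))$. Codimensions are taken in these spaces of sections. We set
\begin{equation}
U^{(j)}:=\{f\in H^0(B(m-j))\mid h_1\cdots h_jf\in U\},\qquad
u^i_j:=\dim U^{(j)}|_{h'_1,\dots,h'_i}.
\end{equation}
Thus $u^i_j$ is the generic value of a constructible function on $\Sigma^{i+j}$.

\begin{lem}\label{lem:diff}
$u^0_j-u^0_{j+1}=u^1_j$, and $u^i_j-u^i_{j+1}\ge u^{i+1}_j$ for all $i$.
\end{lem}

\begin{proof}
Multiplication by $h_{j+1}$ is injective on $B|_{h'_1,\dots,h'_i}$. It sends $U^{(j+1)}|_{h'_1,\dots,h'_i}$ into the kernel of the surjection $U^{(j)}|_{h'_1,\dots,h'_i}\to U^{(j)}|_{h'_1,\dots,h'_i,h_{j+1}}$, and onto this kernel if $i=0$. The target has dimension $u_j^{i+1}$.
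\end{proof}

\begin{lem}\label{lem:green}
Let $\fB$ be a bounded family of sheaves of dimension $\le n$, $n\ge1$. There is an integer $c\ge0$ such that the following hold for $B\in\fB$ and $U\subset H^0(B(m))$.
\begin{enumerate}
\item[(1)] Assume that $B$ is pure of dimension $n$ and $U\ne0$. Then $m+c\ge n$, and for $0\le j\le m+c$,
$$\dim U-\dim U^{(j)}\le\frac{m+c}{n}
\left(1-\binom{m+c-j}{n}\Big/\binom{m+c}{n}\right)\dim U|_h.$$
Moreover $n\dim U\le(m+c)\dim U|_h$.
\item[(2)] If $m>c$, then $(m-c)\codim U|_h\le n\codim U$.
\item[(3)] For each $\eta>0$ there is $\epsilon>0$ such that, if $m\gg0$ and $\codim U\le\epsilon m^n$, then $m\codim U|_h\le(n-1+\eta)\codim U$.
\end{enumerate}
The constants are independent of $\Sigma$.
\end{lem}

\begin{proof}
We use induction on $n$. The sheaves $B|_h$ belong to a bounded family which is independent of $\Sigma$. Let $c_1$ be a large integer, at least the constant of this family if $n\ge2$. Put $M:=m+c_1$ in (1) and $M:=m-c_1$ in (2). For $0\le j\le M-n$ we have
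\begin{equation}\label{eq:prod}
\prod_{i<j}\Bigl(1-\frac{n-1}{M-i}\Bigr)=\binom{M-j}{n-1}\Big/\binom{M}{n-1}.
\end{equation}

(1) By purity and boundedness, we may assume that $H^0(B(i))=0$ for $i+c_1<n$. Then $M\ge n$, and $U^{(j)}=0$ for $j>M-n$. For $j\le M-n$, the induction hypothesis for $U^{(j)}|_h$ gives $u^2_j\ge(n-1)u^1_j/(M-j)$. This is trivial for $n=1$. By Lemma~\ref{lem:diff}, $u^1_j$ is at most $u^1_0$ times the product \eqref{eq:prod}. Summing over $j$, we get both inequalities with $c=c_1+1$.

(2) We may assume that $H^1(B(i))=0$ for $i\ge c_1$. Put $v_j:=\codim U^{(j)}|_h$. For $j<M$ we have $\codim U^{(j)}-\codim U^{(j+1)}=v_j$. By Lemma~\ref{lem:diff} and induction,
\begin{equation}\label{eq:v}
v_j-v_{j+1}\le\codim U^{(j)}|_{h,h'}\le\frac{n-1}{M-j}\,v_j .
\end{equation}
For $n=1$ the middle term is $0$, because $B|_{h,h'}=0$. So $v_j$ is at least $v_0$ times the product \eqref{eq:prod}. Summing over $j\le M-n$, we get $n\codim U\ge(M-n+1)v_0$. Hence (2) holds with $c=c_1+n$. Since $c_1$ may be increased freely, one $c$ serves for (1) and (2).

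(3) If $n=1$ and $\epsilon=1/2$, then (2) gives $v_0<1$ for $m\gg0$, so $v_0=0$. Let $n\ge2$, $\kappa:=n-2+\eta/2$ and $0<\xi<1$. For $j\le(1-\xi)m$, (2) applied to $U^{(j)}$ gives $v_j\le2n\epsilon\xi^{-n}(m-j)^{n-1}$. If $\epsilon$ is small, the induction hypothesis lets us replace $n-1$ by $\kappa$ in \eqref{eq:v} for these $j$. Therefore
$$\codim U\ge\sum_{j\le(1-\xi)m}v_j\ge v_0\,m\Bigl(\frac{1-\xi^{\kappa+1}}{\kappa+1}-o(1)\Bigr).$$
Choosing $\xi$ small, and then $\epsilon$, we get (3).
\end{proof}

The next lemma needs no boundedness.

\begin{lem}\label{lem:lower}
Let $B$ be pure of dimension $n\ge1$ and $0\ne U\subset H^0(B(m))$. Then
$$\dim U\ge\sum_{j\ge0}\binom{j+n-1}{n-1}u^n_j
\quad\text{and}\quad
n!\dim U\ge\Bigl(\frac{\dim U}{\dim U|_h}\Bigr)^n.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:diff}, $u^i_j\ge\sum_{j'\ge j}u^{i+1}_{j'}$. Iterating this $n$ times gives the first inequality. Let $J$ be the number of $j\ge0$ with $U^{(j)}\ne0$. For these $j$, Lemma~\ref{lem:green}~(1), applied $n$ times, shows that $u^n_j\ge1$. Hence $\dim U\ge\binom{J+n-1}{n}\ge J^n/n!$. On the other hand, $\dim U=\sum_ju^1_j\le Ju^1_0$.
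\end{proof}

\subsection{Theta functions}\label{subsect:theta}
An element $\phi\in R\otimes\Hom(k^a,k^b)$ gives a linear map $\phi_W:W_0^{\oplus a}\to W_1^{\oplus b}$ for every module $W$. It also gives a map $\cV_0^{\oplus a}\to\cV_1^{\oplus b}$ between bundles of the same rank. Let $\theta\in H^0(X,L)$ be the determinant of the latter map and $\mathcal M$ its cokernel.

Let $\Pi$ be the vector space of pairs $t=(\phi,g)$, where $g=(g_1,\dots,g_q)\in(k^b)^q$. We write $\theta_t$ when the dependence on $t$ matters. We set
\begin{equation}
\gamma_t:\cV_1|_{\theta}\to\mathcal M^{\oplus q},\qquad v\mapsto([g_1\otimes v],\dots,[g_q\otimes v]),
\end{equation}
and $Z_t:=\Supp\coker\gamma_t$. Outside $Z_t$ the fibers of $\mathcal M$ have dimension $\le1$, so $\mathcal M$ is locally isomorphic to $\cO_X/(\theta)$. Hence $\gamma_t$ is an isomorphism outside $Z_t$.

\begin{lem}\label{lem:theta}
Let $x\in X$. Then $\theta_t(x)\ne0$ for general $t$, and $\{t\mid x\in Z_t\}$ has codimension $\ge2$ in $\Pi$.
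\end{lem}

\begin{proof}
Write $V=V_x$. For $l=1,2$, consider $l$-tuples $(f_i)$ of linearly independent functionals on $k^b\otimes V_1$. Such a tuple defines the map
$$V_1^{\oplus l}\to(k^b)^\vee,\qquad(v_i)\mapsto\textstyle\sum_if_i(-\otimes v_i).$$
Let $W_1$ be its kernel and $W_0:=\{v\in V_0^{\oplus l}\mid Rv\subset W_1\}$. Then $W$ is a submodule of $V^{\oplus l}$. Let $w_0,w_1$ be the codimensions of $W_0,W_1$, so that $\delta(W)=aw_0-bw_1$.

The tuples with given $(w_0,w_1)$ form a set of dimension at most $w_1b+w_1(lq-w_1)$, on which $GL_l$ acts freely. The equations $f_i\circ\phi_V=0$ impose $w_0$ independent linear conditions on each of the $a$ columns of $\phi$. Hence the $\phi$ which are killed by one of these tuples form a set of codimension at least
$$\delta(W)-w_1(lq-w_1)+l^2.$$
If $\delta(W)>0$, this number is at least $N-q^2+1=2$. Otherwise $\delta(W)=0$, and the stability of $V$ gives $W=V\otimes A$ for a subspace $A\subset k^l$. Since the $f_i$ are independent, $A=0$, and the number is $l^2$.

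The case $l=1$ proves the first claim. We also see that, apart from a set of codimension $\ge2$, each $\phi$ with $\theta(x)=0$ has a one-dimensional cokernel at $x$, defined by a functional $f$ with $W=0$. Then $f$ induces a surjection $k^b\to V_1^\vee$. A general $g$ is sent to a basis of $V_1^\vee$, and for such $g$ we have $x\notin Z_t$. This proves the second claim.
\end{proof}

Thus the $\theta_t$ form a moving family. From now on $\theta,\theta_1,\theta'_1,\dots$ denote general members of this family.

\begin{prop}\label{prop:sub}
Let $B$ be a sheaf and $W\subset V(B)$ a submodule. Then $\delta(W)\ge0$. If $B$ is pure of dimension $n\ge1$, then
$$\dim W_1|_\theta\le q\,\delta(W).$$
\end{prop}

\begin{proof}
Take $t$ general. Since $\theta$ is a non-zero-divisor on $B$, the map $\phi_W$ is injective. Hence $\delta(W)=\dim\coker\phi_W\ge0$, and the image $I$ of $W_1^{\oplus b}$ in $H^0(B\otimes\mathcal M)$ has dimension $\le\delta(W)$.

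Let $B$ be pure. Then $B|_\theta$ is pure of dimension $n-1$, while $\dim(Z_t\cap\Supp B)\le n-2$ by Lemma~\ref{lem:theta}. So $1_B\otimes\gamma_t$ is injective. It maps $W_1|_\theta$ into $I^{\oplus q}$.
\end{proof}

In particular, a non-zero submodule of $V(B)$ has positive rank. We next prove the corresponding estimate for quotients.

\begin{prop}\label{prop:quot}
Let $\fB$ be a bounded family. There is a constant $c'$ such that, for $m\gg0$, $B\in\fB$ and every quotient $Q=V(B(m))/W$,
$$q\,\delta(Q)\le\codim W_1|_\theta+c'm^{-2}\dim Q_1.$$
\end{prop}

\begin{proof}
For $t=(\phi,g)$ put $S:=\coker\phi_Q$. Then $\delta(Q)\le\dim S$. The tuple $g$ defines a map $Q_1\to S^{\oplus q}$. Let $S_t$ be its cokernel. By Cramer's rule, the map kills the image of $\theta_tH^0(B\otimes\cV_1(m-1))$. Hence, for $t$ in a dense open set $\Pi^\circ\subset\Pi$,
$$q\,\delta(Q)\le\codim W_1|_\theta+\dim S_t.$$
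It suffices to find one $t\in\Pi^\circ$ with $\dim S_t\le c'm^{-2}\dim Q_1$.

Put $\cA:=\cV_0^{\oplus aq}\oplus\cV_1$, $\cB:=\cV_1^{\oplus bq}$ and $\psi_t:=(\phi^{\oplus q},g):\cA\to\cB$. The map $\psi_t$ is linear in $t$, and it is surjective exactly outside $Z_t$. We say that $h\in H^0(L^d)$ \emph{factors through} $\psi_t$ if $h\cdot1_{\cB}=\psi_t\circ\omega$ for some $\omega:\cB\to\cA(d)$. For example, $\theta_t$ factors through $\psi_t$.

Let $\Lambda$ be the space of polynomial maps $\tau:\mathbb A^1\to\Pi$ of degree $\le d_0:=\dim X+1$.

\begin{claim}\label{claim:res}
There are $d>0$, a vector space $\Lambda'$ and a morphism $\Lambda\times\Lambda'\to H^0(L^d)$, $(\tau,\sigma)\mapsto h_{\tau,\sigma}$, whose image is a moving family, such that $h_{\tau,\sigma}$ factors through $\psi_{\tau(z)}$ for every $z\in\mathbb A^1$.
\end{claim}

Proof of Claim~\ref{claim:res}: We homogenize $\tau$ and get a map $\cA\boxtimes\cO(-d_0)\to\cB\boxtimes\cO$ on $X\times\mathbb P^1$. With $d_1:=d_0\rk\cA$, it induces
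$$\Psi_\tau:\cA':=\cA\otimes H^0(\cO(d_1-d_0))\to\cB':=\cB\otimes H^0(\cO(d_1)).$$
Fix $x\in X$. By Lemma~\ref{lem:theta}, for general $\tau$ the first map is surjective along $\{x\}\times\mathbb P^1$. Its kernel there has degree $-d_1$ and no summand of positive degree, so all its summands have degree $\ge-d_1$. Hence $\Psi_\tau$ is surjective at $x$.

Let $\beta:=\rk\cB'$. Choose $d$ such that $\bigwedge^\beta\cA'\otimes(\det\cB')^{-1}(d)$ is globally generated, and let $\Lambda'$ be its space of sections. The sections $h_{\tau,\sigma}:=(\bigwedge^\beta\Psi_\tau)(\sigma)$ have no common zero. By Cramer's rule, $h_{\tau,\sigma}1_{\cB'}=\Psi_\tau\circ\omega'$ for some $\omega':\cB'\to\cA'(d)$. We restrict this identity to the constant polynomials $\cB\subset\cB'$ and evaluate at $z$. This proves the claim.

For a subspace $\Omega\subset H^0(B\otimes\cV_1(m))^\vee$ and a section $h$ of a power of $L$, let $\Omega[h]\subset\Omega$ consist of the functionals vanishing on the multiples of $h$. We apply Lemma~\ref{lem:green}~(2) to $\Omega^\perp$, once for $L$, and once for $L^d$ and the sheaves $B\otimes\cV_1(i)$, $0\le i<d$. We get a constant $c_2$ such that
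\begin{equation}\label{eq:dual}
\dim\Omega[h]\le c_2m^{-1}\dim\Omega
\end{equation}
for $m\gg0$, every $\Omega$, and a general member $h$ of \emph{any} moving family in $H^0(L)$ or $H^0(L^d)$.

Now let $\Omega:=Q_1^\vee$. Take $(\tau,\sigma)$ general and put $h:=h_{\tau,\sigma}$. The values of $\tau$ at $\dim X+1$ fixed points form a general tuple. So $\tau(\mathbb A^1)$ meets $\Pi^\circ$, and $\{\theta_{\tau(z)}\}_z$ is a moving family. Take $t=\tau(z)$ with $z$ general. Applying \eqref{eq:dual} to $\Omega$ and then to $\Omega[h]$, we get
$$\dim\Omega[h][\theta_t]\le c_2^2m^{-2}\dim Q_1.$$
An element of $S_t^\vee$ is a $bq$-tuple of elements of $\Omega$ which vanishes on $\psi_t(H^0(B\otimes\cA(m)))$. Both $h$ and $\theta_t$ factor through $\psi_t$, so each entry lies in $\Omega[h][\theta_t]$. Thus we can take $c'=bqc_2^2$.
\end{proof}

Together with Lemma~\ref{lem:green}~(3) for $\eta=1/4$, this gives the following.

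\begin{cor}\label{cor:small}
Let $\fB$ be a bounded family of sheaves of dimension $n\ge1$. There is $\epsilon>0$ such that, for $m\gg0$ and $B\in\fB$, every quotient $Q$ of $V(B(m))$ with $\rk Q\le\epsilon m^n$ satisfies
$$\delta(Q)\le\frac{n-1/2}{m}\rk Q.$$
\end{cor}

\subsection{Asymptotic stability theorem}
We begin with sheaves of finite length. On them $V$ is exact and takes semi-stable values.

\begin{lem}\label{lem:finite}
Let $T$ be a sheaf of finite length. Every submodule $W\subset V(T)$ with $\delta(W)=0$ is $V(T')$ for a subsheaf $T'\subset T$.
\end{lem}

\begin{proof}
If $W\ne0$, it contains a stable submodule with $\delta=0$, which is isomorphic to some $V_x$. By induction on the length, it suffices to show that the injection $\Hom(k_x,T)\to\Hom(V_x,V(T))$ is surjective. The target is the space of sections of $\ker(1_T\otimes\partial)$, where
$$\partial:\bigoplus_{\iota=0,1}(V_x)_\iota^\vee\otimes\cV_\iota\to(R\otimes(V_x)_0)^\vee\otimes\cV_1$$
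is the commutator with the action of $R$. By $(*)$, $\partial$ is injective on the fibers away from $x$ and has a one-dimensional kernel at $x$. So near $x$ it is the direct sum of an isomorphism and a column $\cO\to\cO^{\oplus l}$ with entries in $\mathfrak m_x$.

These entries generate $\mathfrak m_x$. Otherwise they vanish on a subscheme $Z$ of length $2$ at $x$, and then $V(\cO_Z)\to V_x$ splits. Hence $\ker(1_T\otimes\partial)$ is isomorphic to the socle of $T_x$, and the two $\Hom$ spaces have the same dimension.
\end{proof}

\begin{prop}\label{prop:key}
Let $\fB$ be a bounded family of pure sheaves of dimension $n$. There is a bounded family $\fF$ with the following property. For $m\gg0$ and $E\in\fB$, every non-zero submodule $W\subset V(E(m))$ on which $\nu$ is minimal equals $V(F(m))$ for a subsheaf $F\subset E$ in $\fF$.
\end{prop}

\begin{proof}
For $n=0$ this is Lemma~\ref{lem:finite}. Let $n\ge1$. All estimates below are uniform in $E$ and $W$. We set $U:=W_1\subset H^0(E\otimes\cV_1(m))$ and $\alpha:=n!\dim U/m^n=O(1)$. By minimality and \eqref{eq:asym},
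\begin{equation}\label{eq:nuW}
\nu(W)\le\frac nm+O(m^{-2}),\qquad\delta(W)=O(m^{n-1}).
\end{equation}
Put $\epsilon_0:=1/(q\,n!\,(n+1)^n)$.

\begin{claim}\label{claim:zero}
Let $F\subset E$ be saturated. If the image $W''$ of $W$ in $V((E/F)(m))$ has rank $<\epsilon_0m^n$, then $W\subset V(F(m))$.
\end{claim}

Proof of Claim~\ref{claim:zero}: By minimality, $\delta(W'')\le\nu(W)\rk W''$. If $W''\ne0$, then Proposition~\ref{prop:sub} gives $\dim W''_1|_\theta\le(n+1)m^{-1}\dim W''_1$. Hence $\rk W''\ge\epsilon_0m^n$ by Lemma~\ref{lem:lower}, and the claim follows.

By \eqref{eq:nuW}, there is a constant $0<\xi<1/2$ with $\xi m\,\delta(W)\le\epsilon_0m^n/2$. We set $j_0:=\lfloor\xi m\rfloor$, and form $U^{(j)}$ and $u^i_j$ with general theta functions.

\begin{claim}\label{claim:points}
$u^n_{j_0}\le\alpha+o(1)$.
\end{claim}

Proof of Claim~\ref{claim:points}: By Proposition~\ref{prop:sub}, $\dim U|_\theta\le\nu(W)\dim U$. So \eqref{eq:nuW} and Lemma~\ref{lem:green}~(1) give
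$$\dim U^{(j)}\ge\alpha\frac{(m-j)^n}{n!}-O(m^{n-1}),\qquad0\le j\le m.$$
Fix $0<\eta<1/2$. We apply the last inequality of Lemma~\ref{lem:green}~(1) $n$ times to $U^{(j)}$, and get $u^n_j\ge\alpha-o(1)$ for $j\le(1-\eta)m$. For $j\le j_0$ we have $u^n_j\ge u^n_{j_0}$ by Lemma~\ref{lem:diff}. Inserting these bounds in the first inequality of Lemma~\ref{lem:lower}, we obtain
$$\alpha\ge\xi^nu^n_{j_0}+\bigl((1-\eta)^n-\xi^n\bigr)\alpha-o(1).$$
Since $\eta$ is arbitrary, the claim follows.

\begin{claim}\label{claim:F}
There is a saturated subsheaf $F\subset E$ such that $W\subset V(F(m))$ and $\rk W\ge e(F)m^n/n!-o(m^n)$.
\end{claim}

Proof of Claim~\ref{claim:F}: Let $W^{(j)}\subset V(E(m-j))$ be the inverse image of $W$ under multiplication by $\theta_1\cdots\theta_j$. Its second component is $U^{(j)}$. The module $W^{(j)}/\theta_{j+1}W^{(j+1)}$ embeds in $V(E(m-j)|_{\theta_{j+1}})$, so it has $\delta\ge0$. Its rank is $u^1_j/q\le u^1_0/q\le\delta(W)$. Hence
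$$\delta(W^{(j_0)})\le\delta(W),\qquad\rk W^{(j_0)}\ge\rk W-\epsilon_0m^n/2.$$
Choose a submodule $W'\subset W^{(j_0)}$ which maximizes the additive function $\rk-2e(E)\delta$. Comparing $W'$ with $W^{(j_0)}$ and using $\delta(W')\ge0$, we get
\begin{equation}\label{eq:W'}
\rk W'\ge\rk W-\epsilon_0m^n/2-O(m^{n-1}).
\end{equation}
Comparing $W'$ with its submodules, we get $2e(E)\delta(W'')\le\rk W''$ for every quotient $W''$ of $W'$.

Let $F'(m-j_0)$ be the image of the evaluation map $\bigoplus_\iota W'_\iota\otimes\cV_\iota^\vee\to E(m-j_0)$, and let $F$ be the saturation of $F'$ in $E$. Then $\theta_1\cdots\theta_{j_0}W'\subset W\cap V(F(m))$. By \eqref{eq:W'} and Claim~\ref{claim:zero}, we have $W\subset V(F(m))$.

Take $\theta'_1,\dots,\theta'_n$ general, so that they are successive non-zero-divisors on $F'$ and on $E/F'$. Then $T:=F'(m-j_0)|_{\theta'_1,\dots,\theta'_n}$ has length $e(F)$ and embeds in $E(m-j_0)|_{\theta'_1,\dots,\theta'_n}$. Let $W''$ be the image of $W'$ in $V(T)$. Its rank is at most $e(E)$, so $0\le\delta(W'')\le1/2$. Thus $\delta(W'')=0$, and $W''=V(T')$ by Lemma~\ref{lem:finite}. Since $W'$ generates $F'(m-j_0)$, we have $T'=T$. Therefore
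$$q\,e(F)=\dim W''_1\le u^n_{j_0}\le\alpha+o(1),$$
which is the required bound on $\rk W$.

\begin{claim}\label{claim:bounded}
For $m\gg0$, the sheaves $F$ of Claim~\ref{claim:F} lie in a bounded family $\fF$ which is independent of $m$.
\end{claim}

Proof of Claim~\ref{claim:bounded}: The sheaf $E$ has a filtration whose factors $E_i$ are torsion free of rank $1$ on integral subvarieties of dimension $n$. We can take the $E_i$ in a bounded family: spread out such a filtration from a geometric generic fiber, and use noetherian induction on a parameter scheme of pure sheaves containing $\fB$.

Give $F$ and $W$ the induced filtrations. Let $E'$ be the direct sum of those $E_i$ for which $\gr_iF\ne0$. Then $J:=E'/\gr F$ has dimension $<n$, and $\gr W\subset V((\gr F)(m))\subset V(E'(m))$. The quotient $Q:=V(E'(m))/\gr W$ has rank $o(m^n)$ by Claim~\ref{claim:F}. By \eqref{eq:asym}, \eqref{eq:nuW} and Corollary~\ref{cor:small},
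$$\frac nm\rk Q-O(m^{n-2})\le\delta(Q)\le\frac{n-1/2}{m}\rk Q.$$
Hence $\rk Q=O(m^{n-1})$. By Lemma~\ref{lem:green}~(2), applied $n-1$ times, the codimension of $(\gr W)_1|_{\theta'_1,\dots,\theta'_{n-1}}$ is at most a fixed integer $c_3$. This space maps to zero in the finite length sheaf $\bar J:=(J\otimes\cV_1(m))|_{\theta'_1,\dots,\theta'_{n-1}}$. So the image of $H^0(E'\otimes\cV_1(m))$ in $\bar J$ has dimension $\le c_3$.

The kernels of the quotients of length $c_3+1$ of $E'\otimes\cV_1$ form a bounded family. For $m\gg0$, the space $H^0(E'\otimes\cV_1(m))$ therefore surjects onto every such quotient. It follows that $\bar J$ has length $\le c_3$. This bounds the coefficient of degree $n-1$ in the Hilbert polynomial of $J$. So the same coefficient of $E/F$ is bounded above. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, the pure $n$-dimensional quotients of members of $\fB$ with this property form a bounded family. This proves the claim.

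Finally put $Q:=V(F(m))/W$. Its rank is $o(m^n)$, and Corollary~\ref{cor:small} now applies to $\fF$. By Proposition~\ref{prop:sub} and Lemma~\ref{lem:green}~(1), we have $\nu(W)\ge n/(m+c)$. Using the minimality of $\nu(W)$ once more, we get
$$\frac{n}{m+c}\rk Q\le\nu(W)\rk Q\le\delta(Q)\le\frac{n-1/2}{m}\rk Q.$$
For $m\gg0$ this forces $\rk Q=\delta(Q)=0$, that is, $Q=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cE$ be a vector bundle on $X\times Y$ satisfying $(\#1,2)$, and let $H$ be a positive multiple of the determinant class. For every bounded family $\fB$ of pure sheaves on $X$, there is $m_0$ such that the following hold for all $E\in\fB$ and $m\ge m_0$.
\begin{enumerate}
\item[(1)] $E(mH)$ satisfies $\IT_0$, and every saturated subsheaf of maximal slope of $\cF(E(mH))$ equals $\cF(F(mH))$ for a subsheaf $F\subset E$.
\item[(2)] $\cF(E(mH))$ is $\mu$-semi-stable (resp.\ $\mu$-stable) if and only if $E$ is $\cE$-semi-stable (resp.\ $\cE$-stable).
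\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lambda} we can write $\cO_X(mH)=N_m\otimes L^{m'}$, where $m'\to\infty$ and the $N_m$ lie in finitely many numerical classes. Such line bundles form a bounded family \cite[Thm.~9.6.3]{Kl}. We apply Proposition~\ref{prop:key} to the sheaves $E\otimes N_m$. We get a bounded family $\fF\supset\fB$ such that, for $m\ge m_0$, every submodule of $V(E(mH))$ with minimal $\nu$ is $V(F(mH))$ with $F\subset E$ and $F\in\fF$.

We enlarge $m_0$ so that, for all subsheaves $F\subset E$ in $\fF$, the sheaves $F(mH)$ and $(E/F)(mH)$ satisfy $\IT_0$, and their tensor products with $\cV_0$ and $\cV_1$ are globally generated without higher cohomology. Then $G_F:=\cF(F(mH))$ is a subbundle of $G:=\cF(E(mH))$, and it is non-zero and proper if $F$ is. By \eqref{eq:RR}, we may also assume that $\mu(G)\ge\mu_0-1$.

(1) We first work on $C$. Let $G'\subset G_{|C}$ be a subsheaf of maximal slope $\mu_1$. It is semi-stable of slope $\ge\mu_0-1$, and hence $i_0$-regular. The minimum of $\nu$ on the submodules of $K(G_{|C})$ is attained at some $K(G_{F|C})$, and $\mu(G_F)\le\mu_1$. By \eqref{eq:nu-mu}, it is attained at $K(G')$ as well. So $K(G')=K(G_{F|C})$ for some $F\in\fF$. Since $G'(i_0)$ is globally generated, $G'\subset G_{F|C}$. The two sheaves have the same Hilbert polynomial, so $G'=G_{F|C}$.

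We apply this to the terms of a Jordan--H\"older filtration of the maximal destabilizing subsheaf of $G_{|C}$. The resulting subsheaves of $E$ are nested, by global generation. They give subbundles $0=G_0\subset G_1\subset\dots\subset G_l\subset G$ such that each $(G_i/G_{i-1})_{|C}$ is stable of slope $\mu_1$, and $\mu_{\max}((G/G_l)_{|C})<\mu_1$. A subsheaf of a bundle on $Y$ restricts to a subsheaf on a general complete intersection of the same type as $C$, and this specializes to a subsheaf on $C$ of the same rank and degree. Hence the $G_i/G_{i-1}$ are $\mu$-stable, and $\mu_{\max}(G/G_l)<\mu_1$.

Let $\mathcal S$ be the category of iterated extensions of $\mu$-stable bundles of slope $\mu_1$ on $Y$. A non-zero map between $\mu$-stable reflexive sheaves of the same slope is an isomorphism. So $\mathcal S$ is closed under kernels and cokernels, and its morphisms have constant rank.

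Now let $G'\subset G$ be saturated of maximal slope. This slope is $\mu_1$, and $G'\subset G_l$. The sheaf $G'$ contains a saturated $\mu$-stable subsheaf of slope $\mu_1$. That subsheaf is reflexive, and so it is isomorphic to some $G_i/G_{i-1}$. Dividing by it and using induction on the rank, we see that $G'\in\mathcal S$. In particular $G'$ is a subbundle, and $G'_{|C}=G_{F|C}$ for some $F\in\fF$. The subbundle $G_F$ has slope $\mu_1$, so it too lies in $G_l$ and belongs to $\mathcal S$. The morphism $G'\to G_l/G_F$ in $\mathcal S$ vanishes on $C$, and hence it is zero. Therefore $G'=G_F$.

(2) By the proof of (1), $G$ is $\mu$-semi-stable (resp.\ $\mu$-stable) if and only if \eqref{eq:def} holds (resp.\ holds strictly) at $m$ for all $0\ne F\subsetneq E$ in $\fF$. Only finitely many rational functions $D_F/P_F-D_E/P_E$ occur here. We enlarge $m_0$ so that their signs are constant for $m\ge m_0$. This proves the ``if'' part.

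It also shows that if $\cF(E(mH))$ is $\mu$-(semi-)stable for one $m\ge m_0$, then it is so for all $m\ge m_0$. An arbitrary subsheaf $0\ne F\subsetneq E$ gives a non-zero proper subbundle of $\cF(E(mH))$ for $m\gg0$. Hence $E$ is $\cE$-(semi-)stable.
\end{proof}

\begin{rem}
The proof shows more: if $E$ is $\cE$-stable, then the restriction of $\cF(E(mH))$ to the fixed curve $C$ is stable for all $m\ge m_0$.
\end{rem}

\section{Relation with twisted stability}\label{sect:twisted}

In this section $X$ is a smooth variety. Let $p_E$ be the monic multiple of $P_E$. As in \cite{Y1}, a pure sheaf $E$ is \emph{$\cE_y^\vee$-twisted semi-stable} (resp.\ \emph{stable}) if $p_F(m)\le p_E(m)$ (resp.\ $<$) for $m\gg0$, whenever $0\ne F\subsetneq E$.

\begin{cor}
If $E$ is a torsion free sheaf which is $\mu$-stable with respect to $H$, then $\cF(E(mH))$ is $\mu$-stable for $m\ge m_0$. Here $m_0$ depends on $E$ only through its Hilbert polynomial.
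\end{cor}

\begin{proof}
Let $n:=\dim X$ and $0\ne F\subsetneq E$. By \eqref{eq:RR} and Riemann--Roch,
\begin{equation}\label{eq:slope}
\frac{D_F(m)/P_F(m)}{D_E(m)/P_E(m)}=1-\frac{\mu_H(F)-\mu_H(E)}{(H^n)\,m}+O(m^{-2}).
\end{equation}
So \eqref{eq:def} holds strictly if $\rk F<\rk E$. For any sheaf $B\ne0$, the function $mD_B/P_B$ tends to $s\dim B/r_0$. If $\rk F=\rk E$, we therefore have $D_{E/F}/P_{E/F}<D_E/P_E$ for $m\gg0$, and again \eqref{eq:def} holds strictly. Thus $E$ is $\cE$-stable. The $\mu$-stable sheaves with a given Hilbert polynomial are bounded \cite{La}, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{prop}\label{prop:twisted}
$\cE$-(semi-)stability coincides with $\cE_y^\vee$-twisted (semi-)stability in each of the following cases.
\begin{enumerate}
\item[(1)] $\dim X\le2$.
\item[(2)] $k=\mathbb C$ and $\ch(\cE)=r_0\exp(c_1(\cE)/r_0)$. This holds if $\cE$ is a line bundle, or a semi-homogeneous bundle on a product of abelian varieties.
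\item[(3)] $k=\mathbb C$, $X$ and $Y$ are hyperk\"ahler manifolds, and $\cF$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that
\begin{equation}\label{eq:derivative}
D_B=(s/r_0)\,dP_B/dm
\end{equation}
for $B=E,F$. Then $D_F/P_F-D_E/P_E$ is a positive multiple of the derivative of $\log(p_F/p_E)$. The rational function $p_F/p_E$ tends to $1$, so for large $m$ it is increasing exactly when it is $<1$, and constant exactly when it is $1$. Hence the two notions agree whenever \eqref{eq:derivative} holds.

(1) Formula \eqref{eq:derivative} holds if $\dim B\le1$. Let $E$ be torsion free on a surface. If $\mu_H(F)\ne\mu_H(E)$, the two inequalities agree by \eqref{eq:slope}. If $\mu_H(F)=\mu_H(E)$, then $D_F/\rk F=D_E/\rk E$, and they agree again.

In cases (2) and (3) we shall find classes $w=1+\cdots\in H^{ev}(X)$ and $\lambda'\in H^2(X)$ such that, for all $B$,
\begin{equation}\label{eq:w}
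P_B(m)=r_0\int_X\ch(B)e^{mH}w,\qquad D_B(m)=\int_X\ch(B)e^{mH}w\lambda'.
\end{equation}
The class $\lambda'$ will be the leading term of an algebraic class. Taking $B=\cO_\Gamma$ then gives $\lambda'=sH$, and \eqref{eq:derivative} follows.

(2) On $X\times C$ write $c_1(\cE)/r_0=\beta+\gamma+\mu_0\varrho_C$, where $\beta\in H^2(X)$, $\gamma\in H^1(X)\otimes H^1(C)$ and $\varrho_C$ is the class of a point. By Grothendieck--Riemann--Roch, \eqref{eq:w} holds with $w=e^\beta\td_X$ and $\lambda'=-\frac{r_0}2p_{X*}(\gamma^2)$.

(3) Let $\fg(X)=\fg_{-2}\oplus\fg_0\oplus\fg_2$ be the complex Looijenga--Lunts--Verbitsky Lie algebra acting on $H^*(X)$. It is semi-simple, it contains the grading operator and the dual Lefschetz operators, and $\fg_2=H^2(X)$ acts by cup product. The kernel $\cE$ also defines an equivalence ${\bf D}(Y)\to{\bf D}(X)$. By Taelman \cite[Thm.~A]{T}, the induced map $\Phi:H^*(Y)\to H^*(X)$ conjugates $\fg(Y)$ to $\fg(X)$. Put $u:=\Phi(\varrho_Y)$ and $u':=\Phi(\mu_0\varrho_Y-[C])$. Then $P_B(m)$ and $D_B(m)$ are the integrals of $\ch(B)e^{mH}\sqrt{\td_X}$ against $u$ and $u'$. The class $[C]$ is a multiple of the image of $\varrho_Y$ under the dual Lefschetz operator of $\widehat H$. Hence $u'\in\fg(X)u$.

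We claim that $u=r_0e^\beta$ for some $\beta\in H^2(X)$ (compare \cite{Ma}). The line $\mathbb C\varrho_Y$ is fixed by a parabolic subalgebra, so $u$ is a highest weight vector for some Borel subalgebra of $\fg(X)$. The irreducible submodule which it generates is graded, so it contains the component $r_0\in H^0(X)$ of $u$. Thus $[u]$ and $[1]$ both lie in the unique closed orbit in its projective space. The subset $\exp(\fg_2)[1]$ of this orbit is open and is invariant under the grading torus, which contracts $[u]$ to $[1]$. So this subset contains $[u]$, as claimed.

It follows that $u'\in e^\beta(H^0(X)\oplus H^2(X))$. Since $D_{k_x}=0$, we get $u'=e^\beta\lambda'$ with $\lambda'\in H^2(X)$. Hence \eqref{eq:w} holds with $w=e^\beta\sqrt{\td_X}$.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we get the following.

\begin{cor}\label{cor:twisted}
Assume $(\#1,2)$ and one of the conditions of Proposition~\ref{prop:twisted}. Let $E$ be a pure sheaf on $X$. For $m\gg0$, uniformly in bounded families, $\cF(E(mH))$ is $\mu$-semi-stable (resp.\ $\mu$-stable) if and only if $E$ is $\cE_y^\vee$-twisted semi-stable (resp.\ stable).
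\end{cor}

\end{document}
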